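\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, mathtools, tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pries}{\mathsf{Pries}}
\newcommand{\ERS}{\mathsf{ERS}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\GA}{\mathsf{GA}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\lec}{\unlhd}
\newcommand{\two}{\mathsf{2}}
\newcommand{\A}{\mathcal{A}}

\setlist[enumerate,1]{label={\upshape(\arabic*)},ref=\arabic*}

\begin{document}

\title[A short proof of the dual description of free G\"odel algebras]{A short proof of the dual description\\ of free G\"odel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

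\begin{abstract}
A theorem of Carai identifies the Esakia dual of the G\"odel algebra free over a distributive lattice with the space of nonempty closed chains of the Priestley dual of the lattice. We give a short proof of this theorem, for lattices of any cardinality. We apply the universal property of the free algebra to the closed chains themselves: its existence part turns each chain into a point of the dual space, and its uniqueness part shows that every point is obtained in this way. That the closed chains form an Esakia space is then a consequence and needs no separate verification. The same argument yields the dual descriptions of arbitrary coproducts of G\"odel algebras, and of free algebras and coproducts in the varieties of bounded depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Free algebras exist in every variety for general reasons, but the general construction says little about their structure. For varieties of Heyting algebras one looks for a concrete description of their Esakia duals. This has been achieved for the variety $\GA$ of \emph{G\"odel algebras}, the Heyting algebras in which $(a \to b) \vee (b \to a)=1$ for all $a,b$. A G\"odel algebra $G$ is \emph{free over} a bounded distributive lattice $L$ \emph{via} a bounded lattice homomorphism $e \colon L \to G$ if each bounded lattice homomorphism from $L$ to a G\"odel algebra $H$ equals $\beta \circ e$ for exactly one Heyting homomorphism $\beta \colon G \to H$.

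The study of finitely generated free G\"odel algebras goes back to Horn \cite{Hor69a}. Aguzzoli, Gerla, and Marra \cite{AGM08} showed that, for finite $L$, the dual of $G$ consists of the nonempty chains of the poset dual to $L$. Carai \cite[Thm.~3.19]{Car24} extended this to all $L$: the nonempty closed chains of the Priestley dual $X$ of $L$ form an Esakia space $\CC(X)$, and this space is dual to $G$. He also described the duals of arbitrary coproducts, the case of two finite factors having been treated by D'Antona and Marra \cite{DM06}. Another description of the dual of $G$, by chains of chains, was obtained by Almeida \cite{Alm24} from Ghilardi's step-by-step method \cite{Ghi92}.

Most of the work in Carai's proof goes into showing that $\CC(X)$ is an Esakia space. Our aim is to show that this work can be omitted. We start from the dual $Y$ of $G$, which is an Esakia space to begin with, and from the map $f \colon Y \to X$ dual to $e$. A closed chain $C$ of $X$ is itself the dual of a G\"odel algebra, so its inclusion in $X$ lifts along $f$. Evaluating the lift at the least element of $C$ gives a point of $Y$, and uniqueness of lifts shows that this assignment is inverse to $y \mapsto f[\up y]$. The latter map is thus a continuous bijection from a compact space to a Hausdorff space, and it carries the Esakia structure of $Y$ over to $\CC(X)$.

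Examining G\"odel algebras through their totally ordered quotients is an old idea, due to Horn \cite{Hor69b}. For the varieties generated by finite chains, Cabrer and Priestley \cite[Sec.~2]{CP15} relate points of the Esakia dual to homomorphisms into the generating chain. It is also a familiar strategy to take a free algebra as given and then compute its spectrum; see \cite{KS26} for a recent instance concerning finitely generated Hilbert algebras and Brouwerian semilattices. The theorems below, the space $\CC(X)$, and the map $y \mapsto f[\up y]$ are all from \cite{Car24}. Our contribution is the proof, which relies on no result of that paper.

Section~\ref{sec:prelim} lists the standard facts that we assume. The proof of Carai's theorem is in Section~\ref{sec:free}, and Section~\ref{sec:coproducts} applies the same argument to coproducts. In Section~\ref{sec:comparison} we compare it with the earlier proofs.

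\section{Preliminaries on Priestley and Esakia dualities}\label{sec:prelim}

Distributive lattices and their homomorphisms are always bounded, and $\DL$ is the resulting category. For a subset $A$ of a poset, $\up A$ and $\down A$ are the upset and the downset generated by $A$. A \emph{chain} is a totally ordered subset, and a \emph{root system} is a poset in which every $\up x$ is a chain. A map $h$ between posets is a \emph{p-morphism} if $h[\up x]=\up h(x)$ for all $x$.

A \emph{Priestley space} is a compact space with a partial order such that, whenever $x \nleq y$, some clopen upset contains $x$ and omits $y$. Such a space is Hausdorff and has a basis of clopens, the sets $\up x$ and $\down x$ are closed in it, and its closed subspaces are again Priestley spaces. An \emph{Esakia space} is a Priestley space in which $\down V$ is clopen for each clopen $V$. We write $\Pries$ for the category of Priestley spaces with continuous order-preserving maps, and $\ERS$ for the category of \emph{Esakia root systems} (Esakia spaces whose order is a root system) with continuous p-morphisms.

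For $X \in \Pries$, let $X^*$ be its lattice of clopen upsets. For $L \in \DL$, let $L_*$ be its set of prime filters, ordered by inclusion, with the topology generated by the sets $\sigma_L(a)=\{P \in L_* \mid a \in P\}$ and their complements. Both constructions act on morphisms by taking preimages.

The proper subvarieties of $\GA$ are the varieties $\GA_n$, for $n \ge 0$, where $\GA_n$ is generated by the chain with $n+1$ elements \cite{HK72}. Let $\ERS_n$ be the full subcategory of $\ERS$ on the spaces in which every $\up y$ has at most $n$ elements. We use the following classical results. See \cite{GvG24,Esa19} for the first two, and \cite{Hor69b,HK72} or \cite[Sec.~2]{CP15} for the third.

\begin{theorem}[Priestley and Esakia dualities]\label{thm:duality}
\hfill
\begin{enumerate}
\item The functors $(-)^*$ and $(-)_*$ form a dual equivalence between $\Pries$ and $\DL$, and $\sigma_L \colon L \to (L_*)^*$ is an isomorphism natural in $L$.
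\item They restrict to a dual equivalence between Esakia spaces with continuous p-morphisms and Heyting algebras with Heyting homomorphisms.
\item They restrict further to dual equivalences between $\ERS$ and $\GA$, and between $\ERS_n$ and $\GA_n$.
\end{enumerate}
\end{theorem}

We also use that, in any variety, algebras can be presented by generators and relations. In particular, each variety of G\"odel algebras contains an algebra free over a given $L \in \DL$. Indeed, take the free algebra of the variety on symbols $x_a$, for $a \in L$, and impose the relations
\[
x_{a \wedge b}=x_a \wedge x_b, \qquad x_{a \vee b}=x_a \vee x_b, \qquad x_0=0, \qquad x_1=1.
\]
Coproducts exist for the same reason: take the disjoint union of presentations of the factors. We need nothing about these algebras beyond their universal properties.

\section{Free G\"odel algebras}\label{sec:free}

In this section we prove Carai's theorem. We first recall the space that appears in it.

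\begin{definition}[{\cite[Sec.~3]{Car24}}]
For a Priestley space $X$, let $\CC(X)$ be the set of its nonempty closed chains. For $A \subseteq X$, put
\[
\Box A \coloneqq \{C \in \CC(X) \mid C \subseteq A\}, \qquad \Diamond A \coloneqq \{C \in \CC(X) \mid C \cap A \neq \varnothing\}.
\]
We give $\CC(X)$ the Vietoris topology, generated by the sets $\Box V$ and $\Diamond V$ with $V$ clopen in $X$. We write $C \lec K$ when $K$ is an upset of $C$. Subsets of $\CC(X)$ carry the induced topology and relation.
\end{definition}

The space $\CC(X)$ is Hausdorff. Indeed, if $x \in C \setminus K$, then some clopen $V$ contains $x$ and misses the closed set $K$, so $\Diamond V$ and its complement $\Box(X \setminus V)$ separate $C$ from $K$. The other preliminary facts that we need concern a single chain.

\begin{lemma}\label{lem:chain}
Let $X$ be a Priestley space and $C \in \CC(X)$.
\begin{enumerate}
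\item\label{it:least} $C$ has a least element, denoted $m(C)$, and a greatest element.
\item\label{it:tails} $\{K \in \CC(X) \mid C \lec K\}=\{C \cap \up x \mid x \in C\}$.
\item\label{it:esakia} $C$ is an Esakia root system.
\item\label{it:pmor} If $h$ is an order-preserving map from $C$ to a poset, then $h[C \cap \up x]=h[C] \cap \up h(x)$ for all $x \in C$. Hence $h$ is a p-morphism if $h[C]$ is an upset.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:least}. The sets $C \cap \down x$, for $x \in C$, are nonempty, closed, and nested. By compactness they have a common point, which is least in $C$. The other claim is symmetric.

\eqref{it:tails}. Each $C \cap \up x$ is a nonempty closed upset of $C$, and $C \lec K$ implies $K=C \cap \up m(K)$.

\eqref{it:esakia}. $C$ is a Priestley space and a root system. A nonempty clopen $V$ of $C$ has a greatest element $v$ by \eqref{it:least}. Its downset in $C$ is $C \cap \down v=V \cup (C \setminus \up v)$, which is closed and open in $C$.

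\eqref{it:pmor}. The inclusion $\subseteq$ is clear. If $z \in C$ and $h(x) \le h(z)$, then $h(z)=h(\max\{x,z\})$ belongs to $h[C \cap \up x]$.
\end{proof}

\begin{definition}
Let $Y \in \ERS$ and let $f \colon Y \to X$ be a $\Pries$-morphism. Given $Z \in \ERS$ and a $\Pries$-morphism $h \colon Z \to X$, a \emph{lift} of $h$ is a continuous p-morphism $k \colon Z \to Y$ with $f \circ k=h$.
\end{definition}

For $y \in Y$, the set $\up y$ is a closed chain, hence an Esakia root system, and the inclusion $\up y \hookrightarrow Y$ is a lift of $f|_{\up y}$. Since $f$ is continuous and order preserving,
\[
g(y) \coloneqq f[\up y]
\]
is a compact chain of $X$ with least element $f(y)$. We thus have a map $g \colon Y \to \CC(X)$ such that
\begin{equation}\label{eq:box}
m \circ g=f \qquad \text{and} \qquad g^{-1}[\Box U]=f^{-1}[U] \ \text{ for each upset } U \text{ of } X.
\end{equation}

The next lemma is the heart of the proof. For free G\"odel algebras we only need the case $\A=\CC(X)$. Allowing other sets $\A$ costs nothing and will cover subvarieties and coproducts.

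\begin{lemma}\label{lem:key}
With $f$ and $g$ as above, let $g[Y] \subseteq \A \subseteq \CC(X)$ and assume that
\begin{enumerate}
\item[\textup{(E)}] the inclusion $C \hookrightarrow X$ has a lift for each $C \in \A$;
\item[\textup{(U)}] the map $f|_{\up y}$ has only one lift for each $y \in Y$.
\end{enumerate}
Then $g \colon Y \to \A$ is an order isomorphism and a homeomorphism. In particular, $\A$ is an Esakia root system.
\end{lemma}

\begin{proof}
For $C \in \A$, choose a lift $s_C \colon C \to Y$ of the inclusion and put $r(C) \coloneqq s_C(m(C))$. We show that $r$ is inverse to $g$. As $s_C$ is a p-morphism, $\up r(C)=s_C[C]$, and so $g(r(C))=f[s_C[C]]=C$. Now let $y \in Y$ and $C=g(y)$. Then $f$ restricts to a continuous surjection $t \colon \up y \to C$, which is a p-morphism by Lemma~\ref{lem:chain}\eqref{it:pmor}.
\[
\begin{tikzcd}[sep=large]
\up y \arrow[r, hook] \arrow[d, two heads, "t"'] & Y \arrow[d, "f"] \\
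C \arrow[r, hook] \arrow[ur, "s_C"] & X
\end{tikzcd}
\]
Thus $s_C \circ t$ is a lift of $f|_{\up y}$, and by (U) it is the inclusion. Since $m(C)=t(y)$, we get $r(g(y))=s_C(t(y))=y$. So $g \colon Y \to \A$ is a bijection.

If $z \ge y$, then $g(z)=g(y) \cap \up f(z)$ by Lemma~\ref{lem:chain}\eqref{it:pmor} applied to $f|_{\up y}$. As $z$ runs through $\up y$, the point $f(z)$ runs through $g(y)$, so Lemma~\ref{lem:chain}\eqref{it:tails} gives
\[
g[\up y]=\{K \in \CC(X) \mid g(y) \lec K\}.
\]
Since $g$ is injective, it follows that $y \le z$ iff $g(y) \lec g(z)$, for all $y,z \in Y$.

Finally, for $V$ clopen in $X$, the set $g^{-1}[\Diamond V]=\down f^{-1}[V]$ is clopen because $Y$ is an Esakia space. As $\Box V$ is the complement of $\Diamond(X \setminus V)$, the map $g$ is continuous. It is a homeomorphism because $Y$ is compact and $\A$ is Hausdorff.
\end{proof}

We can now prove the main theorem.

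\begin{theorem}[{\cite[Thms.~3.12 and~3.19]{Car24}}]\label{thm:main}
Let $L \in \DL$ and $X=L_*$. Then $\CC(X)$ is an Esakia root system, and the G\"odel algebra $\CC(X)^*$ is free over $L$ via $a \mapsto \Box\sigma_L(a)$.
\end{theorem}

\begin{proof}
Let $G$ be the G\"odel algebra free over $L$ via $e$, and let $f \colon Y \to X$ be the dual of $e$, where $Y=G_* \in \ERS$. By Theorem~\ref{thm:duality}, the universal property of $e$ says that every $\Pries$-morphism from an Esakia root system to $X$ has exactly one lift. So Lemma~\ref{lem:key} applies with $\A=\CC(X)$. Hence $\CC(X)$ is an Esakia root system and $g \colon Y \to \CC(X)$ is an isomorphism in $\ERS$. By \eqref{eq:box} and the naturality of $\sigma$,
\[
g^{-1}[\Box\sigma_L(a)]=f^{-1}[\sigma_L(a)]=\sigma_G(e(a)).
\]
Therefore $b \mapsto g[\sigma_G(b)]$ is an isomorphism $G \to \CC(X)^*$ taking $e(a)$ to $\Box\sigma_L(a)$.
\end{proof}

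The explicit form of the dual universal property follows at once.

\begin{corollary}[{\cite[Thm.~3.16]{Car24}}]
For every Priestley space $X$, the map $m \colon \CC(X) \to X$ is a $\Pries$-morphism. If $Z \in \ERS$ and $h \colon Z \to X$ is a $\Pries$-morphism, then $z \mapsto h[\up z]$ is the only continuous p-morphism $Z \to \CC(X)$ whose composite with $m$ is $h$.
\end{corollary}

\begin{proof}
We may assume that $X=L_*$ and keep the notation of the previous proof. By \eqref{eq:box}, $m=f \circ g^{-1}$. So $m$ is a $\Pries$-morphism, and the only continuous p-morphism as in the statement is $g \circ k$, where $k$ is the lift of $h$. Moreover, $g(k(z))=f[\up k(z)]=f[k[\up z]]=h[\up z]$.
\end{proof}

For a set $S$, let $\two^S$ be the $S$-th power of the discrete chain $\{0<1\}$, and let $U_s=\{x \in \two^S \mid x_s=1\}$. The distributive lattice $(\two^S)^*$ is free over $S$ via $s \mapsto U_s$ (see \cite[Prop.~4.8]{GvG24}). Composing this universal property with that of Theorem~\ref{thm:main}, we obtain the free G\"odel algebras over sets.

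\begin{corollary}[{\cite[Thm.~3.22]{Car24}}]
For every set $S$, the G\"odel algebra $\CC(\two^S)^*$ is free over $S$ via $s \mapsto \Box U_s$.
\end{corollary}

We close the section with the proper subvarieties of $\GA$. Let $\CC_n(X)$ consist of the members of $\CC(X)$ with at most $n$ elements.

\begin{theorem}[{\cite[Thms.~3.26 and~3.27]{Car24}}]
Let $L \in \DL$ and $X=L_*$. Then $\CC_n(X) \in \ERS_n$, and $\CC_n(X)^*$ is free over $L$ in $\GA_n$ via $a \mapsto \Box\sigma_L(a) \cap \CC_n(X)$. In particular, $\CC_n(\two^S)^*$ is free over a set $S$ in $\GA_n$ via $s \mapsto \Box U_s \cap \CC_n(\two^S)$.
\end{theorem}

\begin{proof}
Let $G$ be free over $L$ in $\GA_n$ via $e$, and let $f \colon Y \to X$ be the dual of $e$. Then $Y \in \ERS_n$, so $g[Y] \subseteq \CC_n(X)$. Every $\Pries$-morphism from a member of $\ERS_n$ to $X$ has exactly one lift. The chains $C \in \CC_n(X)$ and the chains $\up y$, for $y \in Y$, belong to $\ERS_n$, so Lemma~\ref{lem:key} applies with $\A=\CC_n(X)$. As in Theorem~\ref{thm:main}, $b \mapsto g[\sigma_G(b)]$ is an isomorphism $G \to \CC_n(X)^*$ taking $e(a)$ to $\Box\sigma_L(a) \cap \CC_n(X)$. For the last claim, take $L=(\two^S)^*$.
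\end{proof}

\section{Coproducts of G\"odel algebras}\label{sec:coproducts}

In this section we apply Lemma~\ref{lem:key} to coproducts. Fix an arbitrary family $\{G_i \mid i \in I\}$ of G\"odel algebras and let $Y_i=(G_i)_*$. The product $X=\prod_i Y_i$, ordered componentwise, is a Priestley space. We denote its projections by $\pi_i$.

\begin{definition}[{\cite[Sec.~4]{Car24}}]
Let $\bigotimes_i Y_i$ be the set of those $C \in \CC(X)$ such that $\pi_i[C]$ is an upset of $Y_i$ for all $i \in I$.
\end{definition}

\begin{theorem}[{\cite[Thms.~4.6 and~4.8]{Car24}}]\label{thm:coproduct}
The space $\bigotimes_i Y_i$ is an Esakia root system, and $(\bigotimes_i Y_i)^*$ is the coproduct of the $G_i$ in $\GA$. The $i$-th coprojection sends $a \in G_i$ to $\Box\pi_i^{-1}[\sigma_{G_i}(a)] \cap \bigotimes_j Y_j$.
\end{theorem}

\begin{proof}
Let $G$ be the coproduct, with coprojections $e_i \colon G_i \to G$. Their duals $q_i \colon Y \to Y_i$ make $Y=G_*$ the product of the $Y_i$ in $\ERS$. Let $f \colon Y \to X$ be the map with components $q_i$, and let $\A=\bigotimes_i Y_i$. Since $\pi_i[g(y)]=q_i[\up y]=\up q_i(y)$, we have $g[Y] \subseteq \A$.

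A lift of $h \colon Z \to X$ is an $\ERS$-morphism $k \colon Z \to Y$ with $q_i \circ k=\pi_i \circ h$ for all $i$. By the universal property of $Y$, there is at most one lift, and there is one whenever all the maps $\pi_i \circ h$ are p-morphisms. The first fact gives (U). The second gives (E), because for $C \in \A$ each $\pi_i|_C$ is a p-morphism by Lemma~\ref{lem:chain}\eqref{it:pmor}. By Lemma~\ref{lem:key}, $\A$ is an Esakia root system and $g \colon Y \to \A$ is an isomorphism. Finally, \eqref{eq:box} yields
\[
g^{-1}\bigl[\Box\pi_i^{-1}[\sigma_{G_i}(a)]\bigr]=q_i^{-1}[\sigma_{G_i}(a)]=\sigma_G(e_i(a)),
\]
so the isomorphism $b \mapsto g[\sigma_G(b)]$ from $G$ to $\A^*$ turns $e_i$ into the stated map.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.12]{Car24}}]
Suppose that every $G_i$ is in $\GA_n$, and let $\A_n=\CC_n(X) \cap \bigotimes_i Y_i$. Then $\A_n \in \ERS_n$, and $(\A_n)^*$ is the coproduct of the $G_i$ in $\GA_n$, with coprojections $a \mapsto \Box\pi_i^{-1}[\sigma_{G_i}(a)] \cap \A_n$.
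\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:coproduct}, taking for $G$ the coproduct in $\GA_n$ and replacing $\A$ by $\A_n$. Now $Y$ is the product in $\ERS_n$, so $g[Y] \subseteq \A_n$. Its universal property is applied only to the chains $C \in \A_n$ and $\up y$, and these lie in $\ERS_n$.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}

The proof in \cite[Sec.~3]{Car24} builds the Esakia space first and establishes its universal property afterwards. It consists of the following steps.
\begin{enumerate}
\item $\CC(X)$ is closed in the Vietoris space of $X$, which is known to be compact.
\item $(\CC(X),\lec)$ is a root system.
\item The Priestley separation axiom holds. This takes a seven-part lemma on the sets $\Box A$ and $\Diamond A$, and a distinction of three cases.
\item Downsets of clopens are clopen. This takes the same lemma, together with decompositions of the clopens of $\CC(X)$ and of $X$.
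\item The map $m$ is continuous and order preserving.
\item For any $\Pries$-morphism $f$ from an Esakia root system to $X$, the map $y \mapsto f[\up y]$ is a continuous p-morphism, and no other one has composite $f$ with $m$.
\end{enumerate}
Of these steps, we keep only the first half of (6), in the last two paragraphs of the proof of Lemma~\ref{lem:key}. Its first paragraph, which constructs the inverse $r$, replaces all the rest. For coproducts it also replaces the separation argument by which \cite[Thm.~4.6]{Car24} shows that $\bigotimes_i Y_i$ is closed in $\CC(\prod_i Y_i)$. The only added input is the existence of algebras given by generators and relations. On the other hand, step (4) produces explicit formulas for the downsets of clopens, which our proof does not provide.

The other route that we know of passes through \cite{Alm24}. It applies a Vietoris construction twice, and so describes the dual of the free algebra as a space of certain closed chains of closed chains. To reach Theorem~\ref{thm:main}, this space must still be identified with $\CC(X)$; that identification is sketched in \cite[Sec.~6]{Car24}. The argument given here uses neither the step-by-step construction nor the compactness of Vietoris spaces, and it makes no reduction to the finite case.

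\end{document}
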